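\documentclass{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\ve}{\varepsilon}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\wt}{\widetilde}
\newcommand{\n}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[2D focusing NLS from 3D at all scalings]{The $\T^2$ focusing cubic NLS from 3D at all scalings and all rates of confinement, up to the blow-up time}
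\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the 2D periodic focusing cubic NLS from the dynamics of $N$ bosons in a slab of thickness $\pi L$, with an interaction of range $(L/N)^\beta$. Shen obtained this limit for $\beta<3/7$, for small interactions, and under the relation $L(N/L)^\beta\to1$. We remove all three restrictions. For every $\beta\in(0,1)$, every bounded compactly supported interaction and every joint limit $N\to\infty$, $L\to0$, asymptotically factorized states with bounded kinetic energy per particle follow the NLS up to its blow-up time. Stability of the second kind is not needed. We also reach the Gross--Pitaevskii scaling $\beta=1$, with scattering length of either sign, when $\log(1/L)=o(N)$ and the interaction is strictly below the three-body binding threshold.
\end{abstract}

\maketitle

\section{Introduction}

A gas of bosons is in a state of Bose--Einstein condensation when almost all of its particles share a single wave function $\varphi$. For a symmetric $N$-body wave function $\psi_N$, this is expressed through the marginal densities:
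\[
\gamma_N^{(k)}=\Tr_{k+1,\dots,N}|\psi_N\rangle\langle\psi_N|\approx|\varphi\rangle\langle\varphi|^{\otimes k}.
\]
One expects $\varphi$ to evolve by a cubic nonlinear Schr\"odinger equation (NLS), which is focusing if the particles attract each other. We study an attractive three-dimensional gas that is strongly confined in one direction, in the model of Shen \cite{Shen}.

Write $r=(x,z)\in\Omega_L=\T^2\times(-\pi L/2,\pi L/2)$, where $\T^2=(\R/2\pi\mathbb Z)^2$, and impose Dirichlet conditions in $z$. Throughout, $L=L_N\to0$ as $N\to\infty$, and $V:\R^3\to\R$ is bounded, even and supported in a ball $\{|r|\le R_0\}$. For $\beta\in(0,1]$ put
\[
a=L/N,\qquad \ell=a^\beta,\qquad w(r)=\frac{L}{N-1}\,\ell^{-3}V(r/\ell),
\]
with $w$ periodized in $x$. After subtraction of the confinement energy, the Hamiltonian on $L^2_s(\Omega_L^N)$ is
\begin{equation}
H=K+W,\qquad K=\sum_{j=1}^Nh_j,\qquad h=-\Delta-L^{-2},\qquad W=\sum_{i<j}w(r_i-r_j).
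\end{equation}
We set $\psi_N(t)=e^{-itH}\psi_N(0)$. The transverse ground state is $\chi_L(z)=L^{-1/2}\chi(z/L)$, where $\chi(z)=(2/\pi)^{1/2}\cos z$ for $|z|\le\pi/2$ and $\chi=0$ elsewhere.

The limiting equation is
\begin{equation}\label{nls}
i\partial_t\phi=-\Delta_x\phi+g|\phi|^2\phi,\qquad\phi(0)=\phi_0\in H^1(\T^2).
\end{equation}
It has a unique maximal solution in $C([0,T^*);H^1)\cap L^2_{\rm loc}([0,T^*);L^\infty)$. This solution conserves mass and energy, and $T^*=\infty$ if its $H^1$ norm stays bounded \cite{Bou,BGT}. To describe the coupling constant, let $Q(u)=\int\chi(z)^2\chi(z+u)^2dz$ and
\begin{equation}
g(\lambda)=\int_{\R^3}V(x,z)Q(z/\lambda)\,dx\,dz\quad(0<\lambda<\infty),\qquad g(0)=0,\qquad g(\infty)=\frac3{2\pi}\int_{\R^3}V.
\end{equation}
This is a continuous function on $[0,\infty]$.

\begin{theorem}\label{main}
Let $\beta\in(0,1)$ and $L(N/L)^\beta\to\lambda\in[0,\infty]$. Suppose that
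\begin{itemize}
\item[(i)] $\n{\psi_N(0)}=1$;
\item[(ii)] $\Tr\big|\gamma_N^{(1)}(0)-|\phi_0\chi_L\rangle\langle\phi_0\chi_L|\big|\to0$ for some $\phi_0\in H^1(\T^2)$;
\item[(iii)] $\sup_NN^{-1}\ip{\psi_N(0),K\psi_N(0)}<\infty$.
\end{itemize}
Let $\phi$ solve \eqref{nls} with $g=g(\lambda)$. Then for all $k\ge1$ and $T<T^*$,
\begin{equation}\label{concl}
\lim_{N\to\infty}\ \sup_{0\le t\le T}\Tr\Big|\gamma_N^{(k)}(t)-|\phi(t)\chi_L\rangle\langle\phi(t)\chi_L|^{\otimes k}\Big|=0.
\end{equation}
\end{theorem}

The limit $\lambda$ always exists along a subsequence, so no relation between $N$ and $L$ is imposed.

At $\beta=1$ we assume that three particles do not bind, with some room to spare: for some $\eta\in(0,1/2)$,
\begin{equation}\label{three}
(1-2\eta)\sum_{i=1}^3(-\Delta_i)+\sum_{1\le i<j\le3}V(r_i-r_j)\ge0\quad\text{on }L^2(\R^9).
\end{equation}
Sending one particle to infinity gives the same inequality for two particles. Hence $-2\Delta+V$ is coercive on $\dot H^1(\R^3)$, and there is a unique $f_V\in\dot H^1$ with $(-2\Delta+V)f_V=V$. The scattering length $\mathfrak a$ is defined by $8\pi\mathfrak a=\int V(1-f_V)$.

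\begin{theorem}\label{gp}
Let $\beta=1$ and $\log(1/L)=o(N)$, and assume \eqref{three} and {\rm(i)--(iii)}. Then \eqref{concl} holds for all $k\ge1$ and $T<T^*$, with $g=8\pi\mathfrak a\int\chi^4=12\,\mathfrak a$.
\end{theorem}

Condition \eqref{three} holds if $-(1-2\eta)\Delta+V\ge0$ on $\R^3$. It is invariant under $V\mapsto s^{-2}V(\cdot/s)$, which multiplies $\mathfrak a$ by $s$. Since $8\pi\mathfrak a\le\int V$, every negative value of $g$ occurs in Theorem \ref{gp}. The condition $\log(1/L)=o(N)$ corresponds to Region~I of Schnee and Yngvason \cite{SY}, the regime for which the scaling $a=L/N$ is designed.

Shen's theorem \cite[Theorem 1.2]{Shen} gives the limit with $g=g(1)$ for $\beta<3/7$ and smooth $V\le0$, assuming
\begin{equation}\label{shen}
1\ge L(N/L)^\beta\to1,\qquad\n V_{L^\infty_zL^1_x}<2/C_{gn}^4,
\end{equation}
where $C_{gn}$ is the best constant in $\n u_{L^4}^2\le C_{gn}^2\n u_{L^2}\n u_{H^1}$ on $\T^2$. In place of (iii) it assumes
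\begin{itemize}
\item[(iii$'$)] $\sup_NN^{-1}\ip{\psi_N(0),H\psi_N(0)}<\infty$.
\end{itemize}
Our last result recovers this form of the hypothesis for all $\beta<1$. Define the Hartree energy
\[
e^{\rm H}_N(w)=\inf_{\n u=1}\Big\{\ip{u,hu}+\frac{N-1}2\iint w(r-r')|u(r)|^2|u(r')|^2\,dr\,dr'\Big\}.
\]

\begin{theorem}\label{stab}
Let $\beta\in(0,1)$ and $0<\lambda<\infty$, and let $V$ be smooth. The bound $H\ge cK-CN$ holds with constants $c,C>0$ independent of $N$ if and only if $\inf_Ne_N^{\rm H}(\alpha_*w)>-\infty$ for some $\alpha_*>1$. In that case Theorem \ref{main} holds with {\rm(iii$'$)} in place of {\rm(iii)}, and $T^*=\infty$. This applies in particular under \eqref{shen}.
\end{theorem}

Conditions \eqref{shen} serve in \cite{Shen} to make the kinetic energy dominate the interaction. That domination really fails in our setting. If $\lambda=\infty$ and $V\le0$ is nonzero, product states of width $\ell$ have energy per particle at most $\ell^{-2}(C-cL/\ell)\to-\infty$, however small $V$ is. Theorems \ref{main} and \ref{gp} show that these collapsed states do not affect the condensate before time $T^*$. We do not obtain a rate of convergence, and we do not prove that the two extra hypotheses of Theorem \ref{gp} are necessary.

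The derivation of the cubic NLS in three dimensions through the BBGKY hierarchy is due to Erd\H os, Schlein and Yau \cite{ESY1,ESY2}, and the case of $\T^2$ to Kirkpatrick, Schlein and Staffilani \cite{KSS}. For repulsive interactions, the reduction from 3D to 2D was carried out by X.~Chen and Holmer \cite{CH13} for $\beta<2/5$ and by Bo\ss mann \cite{Bos} for $\beta\le1$, under relations between $N$ and the confinement. The free evolution that we find for $\lambda=0$ was anticipated in \cite{Bos}.

For attractive gases in the plane with interaction range $N^{-\beta'}$, the hierarchy method was implemented by X.~Chen and Holmer \cite{CH17}. The stability bound it requires was extended to $\beta'<3/4$ by Lewin, Nam and Rougerie \cite{LNR17}, to $\beta'<1$ by Nam and Rougerie \cite{NR}, and to all $\beta'$ by Junge and Visconti \cite{JV}. Norm approximations in the stable case were proved by Nam and Napi\'orkowski \cite{NN} for $\beta'<1$ and by Reichmann \cite{Rei} for all $\beta'$ and some exponential scalings. Bo\ss mann, Dietze and Nam \cite{BDN} treated the unstable case up to blow-up for $\beta'<3/2$. These last three papers assume $\phi_0\in H^4$ and that the excited particles have total kinetic energy $O(1)$. Our regime $0<\lambda<\infty$ corresponds to $\beta'=\beta/(1-\beta)$, and (iii) allows the excited particles kinetic energy $O(N)$. In three dimensions without strong confinement, Pickl \cite{P10} treated attractive interactions for small $\beta$, and Jeblick and Pickl \cite{JP} treated $\beta=1$ for a class of stable potentials with a repulsive core.

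\subsection{Outline of the proof}
In Section \ref{s2} we switch off the interaction on configurations in which the particles are too concentrated. The truncated Hamiltonian is stable. Using the Feynman--Kac formula and finite propagation speed, we show that its dynamics is so unlikely to reach those configurations that it approximates the true dynamics in norm. A truncated dynamics is also used in \cite{NN,BDN}, where the cutoff is on the number of excited particles. Ours is a multiplication operator, which makes positivity arguments available.

In Section \ref{s3} we pass to the limit in the BBGKY hierarchy, using only first moments of the kinetic and interaction energies. At $\beta=1$ we correct the observables by the scattering solution, an idea of Pickl \cite{P15}. We identify the limit through the quantum de Finetti theorem, which was applied to uniqueness for the hierarchy in \cite{CHPS}, together with a logarithmic functional in the spirit of Crippa and De Lellis \cite{CDL}. Iterating in time completes the proof.

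\section{Focusing energy estimates}\label{s2}

All statements are for $N$ large, depending on the fixed parameters. Distances are taken in $\T^2\times\R$, and $X=(r_1,\dots,r_N)$. Operators act on all of $L^2(\Omega_L^N)$ unless symmetry is mentioned. We write
\[
S^2=1+h,\qquad w_{ij}=w(r_i-r_j),\qquad U_N(r)=a\ell^{-3}U(r/\ell),
\]
so that $w=\frac N{N-1}V_N$. Since $S^2\ge1-\Delta_x$, the Sobolev inequality gives
\begin{equation}\label{sob}
|F(x)|\le C_p\n F_{L^p(\T^2)}S^2,\qquad p>1.
\end{equation}

We first dispose of a degenerate case. Suppose that $\beta<1$ and $N\le a^{-(1-\beta)/2}$. Then $L/\ell\le a^{(1-\beta)/2}$, so $g=0$, and \eqref{sob} with $p$ close to $1$ gives $N|w_{12}|\le o(1)S_1^2$. By conservation of energy, $\n{S_1\psi_N(t)}$ stays bounded. If $p_1(t)$ projects the first variable onto $\phi(t)\chi_L$, then
\[
\tfrac d{dt}\ip{\psi_N,p_1\psi_N}=(N-1)\ip{\psi_N,i[w_{12},p_1]\psi_N}=o(1),
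\]
and \eqref{concl} follows. Arguing along subsequences, we may therefore assume in both Theorem \ref{main} and Theorem \ref{gp} that
\begin{equation}\label{log}
\fl:=\log(1/a)=o(N).
\end{equation}
From now on \eqref{log} is in force, and so is \eqref{three} if $\beta=1$.

\begin{definition}
A sequence $\Psi=\Psi_N\in C^1(I;L^2_s)\cap C(I;D(K))$ is \emph{admissible} on a compact interval $I$ if, uniformly on $I$,
\begin{equation}\label{adm}
\n{(i\partial_t-H)\Psi}\to0,\qquad\n{S_1\Psi}\le C,\qquad N\ip{\Psi,U_N(r_1-r_2)\Psi}\le C_U
\end{equation}
for every bounded compactly supported $U\ge0$.
\end{definition}

\begin{theorem}\label{energy}
There are $\ve,\theta>0$, depending only on $V$ and $\beta$, with the following property. For every $\rho\in(0,1)$ there is a bounded real symmetric function $\wt W$ on $\Omega_L^N$ such that $\wt H=K+\wt W$ and $A=\wt H+\rho^{-2}N$ satisfy
\begin{equation}\label{coer}
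\theta K\le A\le C_\rho(K+N).
\end{equation}
Moreover, for every $\Lambda\ge2$ there are $\tau,\rho_1>0$ such that, for any symmetric $\psi_N$ with $\n{\psi_N}\le1$,
\begin{equation}\label{Psi}
\Psi(t)=e^{-it\wt H}F_\Lambda\one_{\cD}\psi_N
\end{equation}
is admissible on $[-\tau,\tau]$. Here
\begin{gather*}
F_\Lambda=f_\Lambda(\sqrt A),\qquad f_\Lambda(\xi)=\pi^{-1/2}\int_{-\Lambda\sqrt N}^{\Lambda\sqrt N}e^{-(\xi-y)^2}dy,\\
\cD=\{\Xi\le\ve N/8\},\qquad\Xi(X)=\sup_{y\in\T^2}\sum_j\log_+\frac\rho{\max(|x_j-y|,\rho_1)}.
\end{gather*}
\end{theorem}

The proof occupies Sections \ref{s21}--\ref{s24}. We put $E_\Lambda=\one(A\le\Lambda^2N)$ and note that $0\le F_\Lambda\le1$ and
\begin{equation}\label{FE}
\n{(1-E_{\Lambda+1})F_\Lambda}\le e^{-N},\qquad\n{(1-F_\Lambda)E_{\Lambda-1}}\le e^{-N}.
\end{equation}

\subsection{Good configurations}\label{s21}
Given constants $m\ge1$ and $\ve,\rho\in(0,1)$, let $b=ma/\ve$ and
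\begin{gather*}
\Phi^1_y(X)=\sum_j\frac b{b+|x_j-y|},\qquad\Phi^2_y(X)=\sum_j\log_+\frac\rho{b+|x_j-y|},\\
\cG_\nu=\{X:\ \Phi^1_y\le\nu m\text{ and }\Phi_y^2\le\nu\ve N\text{ for all }y\in\T^2\}.
\end{gather*}
If each distance $|x_j-y|$ changes by at most $b$, then $\Phi^1_y$ at most doubles and $\Phi^2_y$ increases by at most $2\Phi^1_y$. This has two consequences. Moving every particle of a configuration in $\cG_1$ by at most $b$ gives a configuration in $\cG_2$. Also, $X\in\cG_1$ as soon as the bounds with $\nu=1/2$ hold for all $y$ in a $b$-net of $\T^2$.

\begin{lemma}\label{kato}
Let $U\ge0$ be bounded and supported in $\{|r|\le R\}$, and let $[U]=\n{|\cdot|^{-1}*U}_\infty$. Then
\[
\one_{\cG_2}\sum_{i<j}U_N(r_i-r_j)\le\delta_U(K+\rho^{-2}N),\qquad
\delta_U=C\ve\n U_1+\begin{cases}o(1),&\beta<1,\\C(m+\ve R)[U],&\beta=1,\end{cases}
\]
where $C$ is an absolute constant.
\end{lemma}

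\begin{proof}
Fix $r_2,\dots,r_N$ satisfying the bounds that define $\cG_2$, and let $\cU=\sum_{j\ge2}U_N(\cdot-r_j)$. By \eqref{schur}, applied to each particle in turn, it suffices to show that $\n{G_{1/\rho}\,\cU}_\infty\le\delta_U$, where $G_\mu=(h+\mu^2)^{-1}$. With $d=|r-r'|$ and $\fg$ as in Lemma \ref{green}, that lemma gives
\[
G_{1/\rho}(r,r')\le C\frac{\one_{d\le b}}d+\frac Ca\,k(x-x'),\qquad k(x)=\frac a{b+|x|}+\frac1N\fg\Big(\frac{b+|x|}{2\rho}\Big).
\]
For $d\ge b$ we used $2d\ge b+|x-x'|$. For $d<b$ we used $\log(b/d)\le b/d$ and $b\le L$.

The bound on $\Phi^2$ shows that each disc of radius $\rho/4$ contains at most $2\ve N$ of the $x_j$. Therefore
\[
\sum_jk(y-x_j)\le\frac ab\Phi^1_y+\frac1N\Phi^2_y+\frac2N\sum_je^{-|y-x_j|/8\rho}\le C\ve
\]
for all $y$. Thus $k$ contributes at most $C\ve\n U_1$ to $G_{1/\rho}\,\cU$.

The term $\one_{d\le b}/d$ involves only those $j$ with $|x_j-x|\le b+R\ell$. By the bound on $\Phi^1$ there are at most $2m(2+R\ell/b)$ of them. If $\beta=1$, each contributes at most $C[U]$. If $\beta<1$, each contributes at most $Ca\ell^{-3}b^2\n U_\infty$, and the total is $O(a^2/\ell^2)=o(1)$.
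\end{proof}

\subsection{The truncated Hamiltonian}
Let $D_i=\chi_L(z_i)\nabla_i\chi_L(z_i)^{-1}$ and $D=(D_1,\dots,D_N)$. For $\psi\in H^1_0$ and Lipschitz $F$,
\[
\n{D_i\psi}^2=\n{\nabla_i\psi}^2-L^{-2}\n\psi^2=\ip{\psi,h_i\psi},\qquad D_i(F\psi)=FD_i\psi+(\nabla_iF)\psi.
\]
Let $Y_s(X)$ be the number of sets of four particles with diameter at most $s$.

At $\beta=1$ we need the following substitute for Dyson's lemma \cite{Dys}. For $R_1>R_0$, let $\vartheta$ be the radial function that vanishes for $|r|\le R_0$, equals $\pi/2$ for $|r|\ge R_1$, and is affine in $\log|r|$ in between. By Newton's theorem,
\begin{equation}\label{newton}
[\,|\nabla\vartheta|^2\,]\le C/\log(R_1/R_0).
\end{equation}
Put $\vartheta_{ij}=\vartheta((r_i-r_j)/a)$. Let $\nu_i(X)=1$ if some other particle lies within distance $R_1a$ of $r_i$, and $\nu_i(X)=0$ otherwise.

\begin{lemma}\label{cluster}
Let $\beta=1$. There is a real symmetric function $W^\flat$ with $|W^\flat|\le\sum_{i<j}|w_{ij}|$ and $|W-W^\flat|\le Ca^{-2}Y_{3R_1a}$ such that, for all $\varphi\in H^1_0(\Omega_L^N)$,
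\[
-\int W^\flat|\varphi|^2\le(1-\eta)\sum_i\int\nu_i\Big(|D_i\varphi|^2+\Big(L^{-2}+\sum_{j\ne i}|\nabla_i\vartheta_{ij}|^2\Big)|\varphi|^2\Big).
\]
\end{lemma}

\begin{proof}
For each graph $\Gamma$ on $\{1,\dots,N\}$ let
$\zeta_\Gamma=\prod_{ij\in\Gamma}\cos\vartheta_{ij}\prod_{ij\notin\Gamma}\sin\vartheta_{ij}$.
The family $(\zeta_\Gamma)$ is the tensor product of the unit vectors $(\cos\vartheta_{ij},\sin\vartheta_{ij})$. Hence, pointwise,
\begin{equation}\label{ims}
\sum_\Gamma\zeta_\Gamma^2=1,\qquad\sum_\Gamma|D_i(\zeta_\Gamma\varphi)|^2=|D_i\varphi|^2+\sum_{j\ne i}|\nabla_i\vartheta_{ij}|^2|\varphi|^2.
\end{equation}
Let $W_\Gamma$ be the sum of $w_{ij}$ over the pairs lying in a connected component of $\Gamma$ with two or three vertices, and let $W^\flat=\sum_\Gamma\zeta_\Gamma^2W_\Gamma$.

Where $\zeta_\Gamma\ne0$, every edge has length at most $R_1a$, and every pair with $w_{ij}\ne0$ is an edge. If such a pair is missing from $W_\Gamma$, it belongs to a connected set of four vertices, whose diameter is at most $3R_1a$. This proves the pointwise bounds.

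Consider a component with two or three vertices, and fix the other variables. On the support of $\zeta_\Gamma\varphi$ its particles are within $2R_1a$ of each other. We extend by zero in $z$, lift the cluster from the torus to the plane, and insert a slowly varying cutoff in one $x$ variable. Then \eqref{three}, or its two-particle version, applies after scaling by $a$. Since $\frac N{N-1}(1-2\eta)\le1-\eta$, summing over the components gives
\[
-\int W_\Gamma|\zeta_\Gamma\varphi|^2\le(1-\eta)\sum_{i\text{ not isolated in }\Gamma}\int\big(|D_i(\zeta_\Gamma\varphi)|^2+L^{-2}|\zeta_\Gamma\varphi|^2\big).
\]
The $i$th integrand vanishes where $\nu_i=0$. Now sum over $\Gamma$ and use \eqref{ims}.
\end{proof}

Set $\eta=1/4$ if $\beta<1$. In both cases fix
\[
\sigma=\eta^2,\qquad\theta=\sigma/2,\qquad\delta=\sigma/100,\qquad m=100/\theta.
\]
Let $\Theta(X)=\big(1-b^{-1}\inf_{X'\in\cG_1}\max_j|r_j-r_j'|\big)_+$. Then $\Theta=1$ on $\cG_1$, $\Theta=0$ off $\cG_2$, and $|\nabla_i\Theta|\le1/b$. Define
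\[
\wt W=\Theta^2W\quad(\beta<1),\qquad\wt W=\Theta^2W^\flat\quad(\beta=1).
\]
Since $\sum_{i<j}|w_{ij}|\le CN^2a^{-2}\le Ca^{-4}$, we have
\begin{equation}\label{diff}
|W-\wt W|\le Ca^{-4}\one_{\cG_1^c}+Ca^{-2}Y_{3R_1a},
\end{equation}
where the last term is absent if $\beta<1$.

\begin{proposition}\label{weighted}
One can choose $R_1$ and $\ve$, depending only on $V$ and $\beta$, such that for every $\rho\in(0,1)$, every $\psi\in H_0^1$ and every positive Lipschitz function $\omega$ with $|\nabla_i\omega|\le\omega/b$ for all $i$,
\begin{equation}\label{wei}
-\ip{\omega\psi,(\wt W+\rho^{-2}N)\omega\psi}\le(1-\sigma)\n{\omega D\psi}^2+\delta\n{D(\omega\psi)}^2.
\end{equation}
\end{proposition}

\begin{proof}
If $\beta<1$, use Lemma \ref{kato} with $U=2|V|$ and $\ve$ small. If $\beta=1$, apply Lemma \ref{cluster} to $\varphi=\Theta\omega\psi$, noting that
\[
|D_i\varphi|^2\le(1+\eta)\omega^2|D_i\psi|^2+4(1+\eta^{-1})b^{-2}\one_{\cG_2}|\omega\psi|^2.
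\]
As $L^{-2}\le b^{-2}\le\ve^2a^{-2}$, we obtain
\[
-\ip{\omega\psi,\wt W\omega\psi}\le(1-\sigma)\n{\omega D\psi}^2+\int_{\cG_2}\sum_{i<j}U_N(r_i-r_j)|\omega\psi|^2,\qquad U=2|\nabla\vartheta|^2+C_\eta\ve^2\one_{|r|\le R_1}.
\]
By \eqref{newton} we can make $\delta_U\le\delta$ in Lemma \ref{kato} by choosing first $R_1$ large and then $\ve$ small.
\end{proof}

Taking $\omega=1$ gives
\begin{equation}\label{margin}
(1-\theta)K+\wt W+\rho^{-2}N\ge0.
\end{equation}
This is the lower bound in \eqref{coer}. The upper bound follows from Lemma \ref{kato} with $U=2|V|$.

\subsection{Tail estimates}

\begin{lemma}\label{tail}
For every $\Lambda\ge2$ there are $\tau,\rho_1>0$ such that
\[
\sup_{|t|\le\tau}\n{\one_{\cG_1^c}e^{-it\wt H}F_\Lambda\one_\cD}\le Ca^{10}.
\]
\end{lemma}

\begin{proof}
By \eqref{margin}, Lemma \ref{fk} applies with $\cV=\wt W+\rho^{-2}N$ and $E=E_{\Lambda+1}$. Fix $y\in\T^2$, and let $F=b/(b+|x-y|)$ and $\alpha=\frac12\log(1/b)$. Since $F\le1$, \eqref{sob} gives
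\[
e^{\alpha F}\le1+\alpha F+e^\alpha F^{3/2}\le1+\frac{\alpha b}{|x-y|}+\frac b{|x-y|^{3/2}}\le1+C\alpha bS^2.
\]
We have $\theta m=100$ and $bN=mL/\ve\to0$. So \eqref{cheb} yields
\begin{equation}\label{t1}
\n{\one(\Phi^1_y\ge m/2)E_{\Lambda+1}}\le\exp(-25\alpha+C\Lambda^2\alpha bN)\le b^{12}.
\end{equation}
Next let $f_y=\log_+\frac{\rho_1}{b+|x-y|}$, so that $e^{f_y}\le1+C\rho_1S^2$. For $\rho_1$ small, depending on $\Lambda$, \eqref{cheb} yields
\begin{equation}\label{t2}
\Big\|\one\Big(\sum_jf_y(x_j)\ge\frac{\ve N}4\Big)E_{\Lambda+1}\Big\|\le\exp\Big(-\frac{\theta\ve N}8+C\Lambda^2\rho_1N\Big)\le e^{-\theta\ve N/16}.
\end{equation}
Now $\Phi^2_y\le\sum_jf_y(x_j)+\Xi$. Thus $\cG_1^c$ is covered by $\mathcal B=\{\Xi>\ve N/4\}$ and by the sets in \eqref{t1} and \eqref{t2}, with $y$ running through a $b$-net of $O(b^{-2})$ points. By \eqref{log} and \eqref{FE}, the latter sets contribute $O(a^{10})$.

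For $\mathcal B$ we use the method of Cheeger, Gromov and Taylor \cite{CGT}. The function $\Xi$ has Lipschitz constant at most $\sqrt N/\rho_1$. So the distance from $\mathcal B$ to $\cD$ is at least $d\sqrt N$, where $d=\ve\rho_1/8$. The operator $A\ge0$ is the Dirichlet Laplacian plus a bounded potential, so its wave equation has propagation speed one:
\[
\one_{\mathcal B}\cos(s\sqrt A)\one_\cD=0\qquad\text{for }|s|<d\sqrt N.
\]
The function $p(\xi)=e^{-it\xi^2}f_\Lambda(\xi)$ is even, so $p(\sqrt A)=\frac1{2\pi}\int\hat p(s)\cos(s\sqrt A)\,ds$. A Gaussian integration gives
\[
|\hat p(s)|\le\int_{-\Lambda\sqrt N}^{\Lambda\sqrt N}\exp\Big(-\frac{(s+2ty)^2}{4(1+t^2)}\Big)dy\le2\Lambda\sqrt Ne^{-s^2/32}
\]
for $|t|\le\tau:=d/(4\Lambda)$ and $|s|\ge d\sqrt N$. Hence $\n{\one_{\mathcal B}\,p(\sqrt A)\one_\cD}\le e^{-cN}\le a^{10}$.
\end{proof}

\subsection{Four-particle clusters when $\beta=1$}\label{s24}

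\begin{lemma}\label{four}
Let $\beta=1$. For every $\Lambda$ we have $a^{-2}\n{Y_{3R_1a}E_\Lambda}\to0$.
\end{lemma}

\begin{proof}
We write $\lessapprox$ for an inequality up to a factor $C\fl^C$. Let $s_0=3R_1a$ and $s_1=4\fl N^{-1/2}$. For $s\in\{s_0,s_1\}$ put $v=s^2\min(s,L)$ and $Z_s=1+N(Nv/L)^3$. Then
\begin{equation}\label{Z}
Nv/L\le Ns^2\lessapprox1,\qquad Z_{s_0}\le2,\qquad Z_{s_1}\lessapprox1+N(1+L\sqrt N)^{-3}.
\end{equation}

\emph{Step 1: counting.} We claim that for these two values of $s$ and every $p$,
\begin{equation}\label{count}
\n{\one(Y_s>a^{-1/100}Z_s)E_\Lambda}=O(a^p).
\end{equation}
If $s\ge1$, then $Z_s\ge N^4$ and there is nothing to prove. Otherwise, take a bounded number of partitions of $\Omega_L$ into boxes with sides comparable to $s,s,\min(s,L)$, such that each set of diameter at most $s$ lies in a box of one of them. Fix one partition, and let $Y$ count the sets of four particles that lie in a single box.

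For $I\subset\{1,\dots,N\}$ with $n=|I|\ge4$, let $T_I$ be the indicator that the particles of $I$ lie in a single box. The operator $T_I(\prod_{j\in I}S_j^{-2})T_I$ has blocks $(\one_cS^{-2}\one_{c'})^{\otimes n}$, indexed by pairs of boxes. Lemma \ref{green} gives $G_1(r,r')\le C(|r-r'|^{-1}+\fl/L)$, so the Schur test shows
\[
\n{\one_cS^{-2}\one_{c'}}\le\frac{Cs^2}{1+\operatorname{dist}(c,c')/s}+\frac{C\fl v}L.
\]
There are $O(L/v)$ boxes, and $n>3$. A second Schur test therefore bounds the norm of the block operator by $\lessapprox s^{2n}+(v/L)^{n-1}$. With \eqref{Z}, this gives the operator inequality
\[
T_I\lessapprox Z_s\prod_{j\in I}(S_j^2/N).
\]
Expand $Y^k$ as a sum over $k$-tuples of four-element sets, and merge the sets that intersect. We get $Y^k\le C_k\sum T_{I_1}\cdots T_{I_l}$, where $l\le k$ and the $I_i$ are disjoint, have at least four elements, and have total size at most $4k$. The factors act on different variables, so
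\[
Y^k\lessapprox Z_s^k(1+K/N)^{4k}.
\]
Summing over the partitions gives the same bound for $Y_s^k$. Thus $\n{\one(Y_s>a^{-1/100}Z_s)e^{-K/N}}^2\lessapprox a^{k/100}$ for each $k$, and \eqref{count} follows from \eqref{hold} with $t=1/N$.

\emph{Step 2: a weight.} Let $\cP_t=e^{t\mathcal L}$ be the Markov semigroup of Lemma \ref{heat}. Put
\[
t_0=b^2\fl^2,\qquad t_1=t_0+1/N\le2/N,\qquad s_2=3b\fl^2,\qquad F=\one(Y_{s_2}\ge1)+a^{10}.
\]
By \eqref{gauss}, the probability that some particle is displaced by more than $\fl\sqrt t$ at time $t$ is at most $CNe^{-\fl^2/20}\le a^{10}$. Hence
\begin{equation}\label{low}
\cP_{t_0}F\ge\tfrac12\quad\text{on }\{Y_{s_0}\ge1\}.
\end{equation}
For the same reason, up to probability $a^{10}$, four particles with diameter at most $s_2$ at time $t_1$ had diameter at most $s_1$ initially. By \eqref{gauss}, a given particle is in a given ball of radius $s_2$ at time $t_1$ with probability at most
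$Cs_2^3N(L^{-1}+\sqrt N)\lessapprox a^2(1+L\sqrt N)$.
The particles are independent, so
\[
\cP_{t_1}F\lessapprox a^{10}+a^6(1+L\sqrt N)^3\,Y_{s_1}.
\]
By \eqref{Z}, $(1+L\sqrt N)^3Z_{s_1}\lessapprox N^{3/2}\le a^{-3/2}$. Therefore
\begin{equation}\label{up}
\cP_{t_1}F\le a^{4.4}\quad\text{on }\{Y_{s_1}\le a^{-1/100}Z_{s_1}\}.
\end{equation}
Finally, \eqref{ham} gives $|\nabla\log\cP_tF|^2\le11\fl/t_0\le b^{-2}$ for $t\ge t_0$.

\emph{Step 3: monotonicity.} Let $\psi=E_\Lambda\psi$ be normalized. For $0\le t\le1/N$ put
\[
\psi_t=e^{(1/N-t)A}\psi,\qquad u=\cP_{t_1-t}F,\qquad\omega=u^{\gamma/2},\qquad\gamma=0.99.
\]
Since $(\partial_t+\mathcal L)u=0$, we have $(\partial_t+\mathcal L)\omega^2=-4\frac{1-\gamma}\gamma|\nabla\omega|^2$. Integrating by parts,
\[
\frac d{dt}\n{\omega\psi_t}^2=-\frac4{99}\n{|\nabla\omega|\psi_t}^2-2\n{\omega D\psi_t}^2-2\ip{\omega\psi_t,(\wt W+\rho^{-2}N)\omega\psi_t}.
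\]
This is nonpositive by \eqref{wei}, because $\n{D(\omega\psi_t)}^2\le2\n{\omega D\psi_t}^2+2\n{|\nabla\omega|\psi_t}^2$ and $4\delta\le\min(2\sigma,4/99)$. The vector $\psi_0$ lies in the range of $E_\Lambda$ and has norm at most $e^{\Lambda^2}$. So \eqref{low}, \eqref{up} and \eqref{count} give
\[
\n{\one(Y_{s_0}\ge1)\psi}^2\le2\int(\cP_{t_1}F)^\gamma|\psi_0|^2\le Ca^{4.3}.
\]
Using \eqref{count} for $s_0$ and the trivial bound $Y_{s_0}\le a^{-4}$, we conclude that $\n{Y_{s_0}\psi}^2\le Ca^{4.28}=o(a^4)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{energy}]
We have already proved \eqref{coer}. Take $\tau$ and $\rho_1$ from Lemma \ref{tail}. Then $(i\partial_t-H)\Psi=(\wt W-W)\Psi$ tends to zero by \eqref{diff}, \eqref{FE} and Lemmas \ref{tail} and \ref{four}. Next, $\ip{\Psi,A\Psi}\le C\Lambda^2N$, so $\n{S_1\Psi}$ is bounded by \eqref{coer} and symmetry. The last condition in \eqref{adm} follows from Lemma \ref{kato} on $\cG_1$ and from Lemma \ref{tail} on $\cG_1^c$.
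\end{proof}

\subsection{Stability by a bootstrapping argument}
We now prove Theorem \ref{stab}, which is not used in Section \ref{s3}. As in \cite{LNR17,Shen}, we compare ground state energies at nearby couplings. We also use the L\'evy-Leblond bound from \cite{Lew} and \cite[Section 2.2]{Shen}: for an even real potential $u$ on $\T^2\times\R$,
\begin{equation}\label{LL}
K+\sum_{i<j}u(r_i-r_j)\ge Ne_N^{\rm H}(u)-CN\n{\hat u}_{L^1(\mathbb Z^2\times\R)}\quad\text{on }L^2_s(\Omega_L^N).
\end{equation}

\begin{proof}[Proof of Theorem \ref{stab}]
Necessity follows by testing on product states. For sufficiency, note that $a/\ell\le C/N$ and $1/a\le N^C$. Fix $1<\alpha_0<\alpha_1<\alpha_*$ and let
\[
e(\alpha)=1+\max\{0,-N^{-1}\inf\operatorname{spec}(K+\alpha W)\}.
\]
This is nondecreasing in $\alpha$, and $e(\alpha_1)\le N^C$. It suffices to show that $e(\alpha_0)$ is bounded, since then $H\ge(1-1/\alpha_0)K-CN$.

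Suppose that $e(\alpha_0)\to\infty$ along a subsequence, and let $\kappa=1/50$. Divide $[\alpha_0,\alpha_1]$ into a large fixed number of intervals. Along a further subsequence, one of them, $[\alpha,\alpha']$, satisfies $e(\alpha')\le N^\kappa e_N$, where $e_N=e(\alpha)\to\infty$. Let $\psi$ be the ground state of $K+\alpha W$, which is symmetric, and let $\varrho=(e_NN)^{-1/2}$.

Apply \eqref{cheb} with $\cV=\alpha W+e(\alpha')N$, $\mathcal E=e(\alpha')N$ and $f=\one_{|x-y|\le2\varrho}$, and with $1-\alpha/\alpha'$ in the role of $\theta$. By \eqref{sob} we may take $t=N^\kappa\varrho^2$, so that $t\mathcal E\le N^{2\kappa}$. Let $y$ run through a $\varrho$-net. We find that every disc of radius $\varrho$ contains at most $N^{3\kappa}$ of the $x_j$, except on a set whose $|\psi|^2$-measure is $O(N^{-p})$ for all $p$.

Fix $r_2,\dots,r_N$ with this property and let $\cU=\sum_{j\ge2}w(\cdot-r_j)$. If $\ell\le\varrho$, Lemma \ref{green} gives $\n{G_{1/\varrho}|\cU|}_\infty\le CN^{3\kappa-1}\log N$. If $\ell>\varrho$, counting gives $|\cU|\le CN^{3\kappa-1}\varrho^{-2}$. In both cases
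\[
|\cU|\le N^{4\kappa}(e_N+h/N).
\]
Let $s=(e_N\sqrt N)^{-1/2}$, and let $u_y$ be the translate of $u\in H^1_0(\Omega_L)$ by a horizontal vector $|y|\le2s$. Since $\n{u-u_y}^2\le4s^2\ip{u,hu}$, the Cauchy--Schwarz inequality gives
\[
\Big|\int\cU\,(|u|^2-|u_y|^2)\Big|\le CN^{4\kappa}(e_Ns^2+N^{-1})^{1/2}\ip{u,(h+e_N)u}=o(1)\ip{u,(h+e_N)u}.
\]
Let $j_s$ be a standard even mollifier in $x$ at scale $s$. Put $w^\sharp=w*j_s*j_s$ and $W^\sharp=\sum_{i<j}w^\sharp_{ij}$. Averaging the last bound over $y$, we obtain
\begin{equation}\label{smear}
|\ip{\psi,(W-W^\sharp)\psi}|\le o(1)\ip{\psi,(K+e_NN)\psi}.
\end{equation}
Replacing $u$ by $(j_s*|u|^2)^{1/2}$ does not increase the kinetic energy, so $e_N^{\rm H}(\alpha_*w^\sharp)\ge e_N^{\rm H}(\alpha_*w)\ge-C$. Also $\n{\widehat{w^\sharp}}_1\le Ca\ell^{-1}s^{-2}$, as $V$ is smooth. Hence \eqref{LL} gives
\[
K+\alpha W^\sharp\ge(1-\alpha/\alpha_*)K-CN-Ce_N\sqrt N.
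\]
With \eqref{smear} this yields $-(e_N-1)N\ge-CN-o(1)e_NN$, a contradiction.

Thus (iii$'$) implies (iii). Testing the Hartree bound on $u\chi_L$ and letting $N\to\infty$ gives $\n{\nabla u}^2+\frac12\alpha_*g\n u_4^4\ge-C$ for normalized $u\in H^1(\T^2)$. So the NLS energy controls the $H^1$ norm, and $T^*=\infty$. Finally, if $L/\ell\le1$, the Young and Gagliardo--Nirenberg inequalities give
\[
(N-1)\iint|w(r-r')||u(r)|^2|u(r')|^2\le C_{gn}^4\n V_{L^\infty_zL^1_x}\n{Su}^2\qquad(\n u=1),
\]
as in \cite[Section 2.2]{Shen}. So \eqref{shen} implies the Hartree bound.
\end{proof}

\section{Compactness, convergence, and uniqueness}\label{s3}

In Sections \ref{s31}--\ref{s33}, $\Psi$ is admissible on $I$ and $\n{\Psi(t)}=1$. We identify $u\in L^2(\T^2)$ with $u\chi_L\in L^2(\Omega_L)$. Let $\Pi$ be the projection onto these functions, and $P_R$ the projection onto the span of $e_n=e^{in\cdot x}/2\pi$, $|n|\le R$. For fixed $R$ and large $N$ we have $P_R=\one(h\le R^2)$. By \eqref{adm},
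\begin{equation}\label{tight}
\n{(1-\Pi)_j\Psi}\le CL,\qquad\n{(1-P_R)_j\Psi}\le C/R.
\end{equation}
A \emph{test operator} is a fixed operator $J$ in the first $k$ variables with $J=P_R^{\otimes k}JP_R^{\otimes k}$ for some $R$. It satisfies the pointwise bound
\begin{equation}\label{ptw}
|J\varphi|^2+L^2|\nabla_1J\varphi|^2\le C_JL^{-k}\int|\varphi|^2\,dr_1\cdots dr_k.
\end{equation}

\subsection{Compactness of the marginals}\label{s31}

\begin{theorem}\label{comp}
Along a subsequence, for every $k$, the $k$-particle marginal of $\Psi(t)$ converges in trace norm, uniformly on $I$, to a continuous family
\[
\gamma^{(k)}(t)=\int|u\rangle\langle u|^{\otimes k}\,d\mu_t(u).
\]
Here $\mu_t$ is a probability measure on the unit sphere of $L^2(\T^2)$, and $\sup_t\int\n u_{H^1}^2\,d\mu_t<\infty$.
\end{theorem}

\begin{proof}
For a test operator $J$, the BBGKY hierarchy reads
\begin{equation}\label{bbgky}
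i\partial_t\ip{\Psi,J\Psi}=\Big\langle\Psi,\Big[J,\ \sum_{i\le k}h_i+\sum_{i<j\le k}w_{ij}+(N-k)\sum_{i\le k}w_{i,k+1}\Big]\Psi\Big\rangle+o(1).
\end{equation}
For $i\le k$, \eqref{ptw} gives $\n{|w_{ij}|^{1/2}J}^2\le Ca/L=C/N$. Together with \eqref{adm}, this gives
\begin{equation}\label{onebyN}
|\ip{J\Psi,w_{ij}\Psi}|\le C/N.
\end{equation}
So the functions $\ip{\Psi,J\Psi}$ are uniformly Lipschitz. The Arzel\`a--Ascoli theorem and \eqref{tight} give the convergence. The limits are bosonic states with $\Tr_{k+1}\gamma^{(k+1)}=\gamma^{(k)}$. By the quantum de Finetti theorem \cite{HM,LNR14}, every such sequence of states has the stated form. The moment bound follows from \eqref{adm} by lower semicontinuity.
\end{proof}

\subsection{Limit points solve the GP hierarchy}
We work along the subsequence of Theorem \ref{comp}.

\begin{theorem}\label{conv}
Let $g$ be as in Theorem \ref{main} or \ref{gp}. For every test operator $J$ and almost every $t$,
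\[
\frac d{dt}\Tr J\gamma^{(k)}=\int\big(\ip{\dot u_k,Ju^{\otimes k}}+\ip{J^*u^{\otimes k},\dot u_k}\big)\,d\mu_t(u),
\]
where $\dot u_k=-i\sum_{j=1}^ku^{\otimes(j-1)}\otimes(-\Delta u+g|u|^2u)\otimes u^{\otimes(k-j)}$.
\end{theorem}

Set
\[
\mathcal I(t)=\int\ip{Ju^{\otimes k},(|u|^2u)\otimes u^{\otimes(k-1)}}\,d\mu_t(u).
\]
The first lemma handles potentials whose range is large compared with $a$.

\begin{lemma}\label{soft}
Let $v$ be real with $|v|\le C_0\one_{|r|\le C_0}$. Let $a\le s=s_N\to0$ and $v^s=as^{-3}v(\cdot/s)$, and suppose that $g_v=\lim\int v(x,z)Q(sz/L)\,dx\,dz$ exists. Then for every $t\in I$,
\[
\limsup_N\big|N\ip{J\Psi,v^s(r_1-r_{k+1})\Psi}-g_v\mathcal I(t)\big|\le C\limsup_N(a/s)^{1/2},
\]
where $C$ depends only on $J$, $C_0$ and the bound for $\n{S_1\Psi}$.
\end{lemma}

\begin{proof}
Split $\Psi$ on the right according to $1=P_R+(1-P_R)$ in the first variable, with $R$ large.

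For the high frequencies, put $\cU=\sum_{j>k}v^s(r_1-r_j)$. By symmetry we must estimate $\ip{J\Psi,\cU(1-P_R)_1\Psi}$. Since $S^{-2}(1-P_R)\le2G_R$, \eqref{ptw} gives
\begin{align*}
|\ip{J\Psi,\cU(1-P_R)_1\Psi}|^2&\le2\n{S_1\Psi}^2\ip{\cU J\Psi,(G_R)_1\,\cU J\Psi}\\
&\le\frac CL\sum_{j,l>k}\int|\Psi|^2\iint|v^s(r-r_j)|\,G_R(r,r')\,|v^s(r'-r_l)|\,dr\,dr'\,dX.
\end{align*}
By Lemma \ref{green} and \eqref{log}, the terms with $j=l$ sum to at most
\[
\frac{CNa^2}L\Big(\frac1s+\frac\fl L\Big)=\frac{Ca}s+o(1).
\]
By Lemma \ref{green} and \eqref{sob}, the terms with $j\ne l$ sum to at most
\[
\frac{CN^2a^2}L\sup_y\int|\Psi|^2\Big(\frac1{|x_1-x_2-y|}+\frac{\fg(R|x_1-x_2-y|)}L\Big)\le C(L+R^{-1}),
\]
because $\n{\fg(R|\cdot|)}_{L^2(\T^2)}\le C/R$.

For the low frequencies, write
\[
(P_R)_1\,Nv^s(r_1-r_{k+1})\,(P_R)_1=\sum_{|n|,|n'|\le R}|e_n\rangle\langle e_{n'}|_1\,M_{nn'}(r_{k+1}),
\]
where $M_{nn'}(r)=N\int(\bar e_ne_{n'})(x_1)\chi_L(z_1)^2v^s(r_1-r)\,dr_1$ is uniformly bounded. By \eqref{tight} we may replace $M_{nn'}$ by $\Pi M_{nn'}\Pi$. This operator is multiplication by
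\[
\int v(x',z')\,Q(sz'/L)\,(\bar e_ne_{n'})(x+sx')\,dx'dz',
\]
which converges uniformly to $g_v\bar e_ne_{n'}$. By Theorem \ref{comp}, the low frequency part therefore converges to
\[
g_v\int\ip{Ju^{\otimes k},(|u|^2P_Ru)\otimes u^{\otimes(k-1)}}\,d\mu_t.
\]
The integrand is bounded by $C_J\n u_4^2$. Let $R\to\infty$ and use dominated convergence.
\end{proof}

For $\beta=1$ we first trade $V$ for a softer potential. The function $f_V=(8\pi|\cdot|)^{-1}*(V(1-f_V))$ is $C^1$, has bounded Laplacian, and satisfies $|f_V|+|r||\nabla f_V|\le C/|r|$. Let $M\ge2R_0$. Let $f_M$ be $f_V$ times a standard cutoff equal to $1$ for $|r|\le M$ and to $0$ for $|r|\ge2M$. Then $V^M=(-2\Delta+V)(1-f_M)$ satisfies
\begin{equation}\label{VM}
|V^M|\le CM^{-3}\one_{|r|\le2M},\qquad\int V^M=\int V(1-f_V)=8\pi\mathfrak a.
\end{equation}

\begin{lemma}\label{hard}
Let $\beta=1$ and fix $M$. For all $t_1,t_2\in I$,
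\[
\int_{t_1}^{t_2}N\ip{J\Psi,(w-V^M_N)(r_1-r_{k+1})\Psi}\,dt\to0.
\]
\end{lemma}

\begin{proof}
Let $f_{1j}=f_M((r_1-r_j)/a)$ and $B=\sum_{j>k}f_{1j}$. Put $\one_{ij}=\one(|r_i-r_j|\le2Ma)$ and $\varkappa=aN^{-1/2}=(a^3/L)^{1/2}$. For $i\le k$, $i<l$ and $j>k$, the bounds \eqref{adm} and \eqref{ptw} give
\begin{gather}
\n{\one_{il}\Psi}+\n{\one_{il}J}\le C\varkappa,\qquad\n{\one_{1j}(\nabla_1-\nabla_j)J\Psi}\le C\varkappa/L,\label{k1}\\
\n{\one_{il}\one_{1j}J\Psi}\le C\varkappa^2\qquad\text{if }(i,l)\ne(1,j).\label{k2}
\end{gather}
In \eqref{k1} we used $\n{\nabla_j\Psi}\le C/L$. For \eqref{k2}, if $i$ or $l$ lies in $\{2,\dots,k\}$, integrate first in that variable and then in $r_1$. Otherwise $i=1$, $l>k$ and $l\ne j$. Then integrate in $r_1$ and apply \eqref{adm} to the remaining constraint $|r_j-r_l|\le4Ma$.

In particular $\n{BJ}\le CN\varkappa\to0$. Integrating the derivative of $\ip{\Psi,BJ\Psi}$, we find
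\[
\int_{t_1}^{t_2}\ip{\Psi,[H,BJ]\Psi}\,dt\to0.
\]
Let $W_k=\sum_{i\le k,\,i<l}w_{il}$. Then
\begin{align*}
[H,BJ]={}&\sum_{j>k}(-2\Delta_1f_{1j}+w_{1j}f_{1j})J-2\sum_{j>k}\nabla_1f_{1j}\cdot(\nabla_1-\nabla_j)J\\
&+B[K,J]-BJW_k+\sum_{j>k}f_{1j}(W_k-w_{1j})J.
\end{align*}
We estimate the expectations of the last four terms, using $|w_{il}|\le Ca^{-2}\one_{il}$.

The gradient term is $O(Na^{-1}\varkappa^2/L)=O(1/N)$ by \eqref{k1}. The next term tends to zero because $[K,J]$ is a test operator. For $BJW_k$, write $J=JP_R^{\otimes k}$ and note that $\n{P_R^{\otimes k}W_k\Psi}\le CNa^{-2}\varkappa^2=C$. So this term is $O(\n{BJ})$. The last term is $O(N^2a^{-2}\varkappa^3)=O(aN^{1/2})$ by \eqref{k1} and \eqref{k2}.

In the first term,
\[
-2\Delta_1f_{1j}+w_{1j}f_{1j}=(w-V_N^M)(r_1-r_j)+O(N^{-1}a^{-2})\one_{1j},
\]
and the error contributes $O(1/N)$. The claim follows by symmetry and complex conjugation.
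\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}]
By \eqref{bbgky}, \eqref{onebyN} and symmetry, it suffices to show that
\[
\int_{t_1}^{t_2}N\ip{J\Psi,w_{1,k+1}\Psi}\,dt\to g\int_{t_1}^{t_2}\mathcal I(t)\,dt
\]
for every test operator $J$. If $\beta<1$, apply Lemma \ref{soft} with $v=V$ and $s=\ell$, and use dominated convergence. If $\beta=1$, apply Lemma \ref{hard}, and then Lemma \ref{soft} with $s=Ma$ and $v=M^3V^M(M\,\cdot)$. By \eqref{VM}, $C_0$ is independent of $M$ and $g_v=8\pi\mathfrak a\,Q(0)=12\mathfrak a$. The limiting error is $O(M^{-1/2})$, and $M$ is arbitrary.
\end{proof}

\subsection{Uniqueness with one moment}\label{s33}

\begin{theorem}\label{uniq}
Let $I=[t_0,t_1]\subset[0,T^*)$. If $\gamma^{(1)}(t_0)=|\phi(t_0)\rangle\langle\phi(t_0)|$, then $\gamma^{(k)}(t)=|\phi(t)\rangle\langle\phi(t)|^{\otimes k}$ for all $t\in I$ and all $k$.
\end{theorem}

\begin{proof}
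Write $u=c\phi(t)+v$ with $c=\ip{\phi(t),u}$, and put $d=\n v^2=1-|c|^2$. Apply Theorem \ref{conv} and the product rule to $J=|P_R\phi(t)\rangle\langle P_R\phi(t)|^{\otimes k}$. The Laplacians cancel, and the remaining terms are bounded by $C(1+\n u_{H^1}^{3/2})$ uniformly in $R$. Letting $R\to\infty$ gives
\begin{equation}\label{liou}
\int F(d)\,d\mu_t-\int F(d)\,d\mu_{t_0}=-\int_{t_0}^t\!\int F'(d)\,\mathfrak b\,d\mu_s\,ds,\qquad
\mathfrak b=2g\operatorname{Im}\int(|u|^2-|\phi|^2)\,\bar c\bar\phi u,
\end{equation}
for $F(d)=(1-d)^k$. By the Weierstrass theorem, \eqref{liou} holds for all $F\in C^1[0,1]$.

We have $\operatorname{Im}(\bar c\bar\phi u)=\operatorname{Im}(\bar c\bar\phi v)$ and $\big||u|^2-|\phi|^2\big|\le d|\phi|^2+2|\phi||v|+|v|^2$. Moreover $\n v_3^3\le Cd\n v_{H^1}$. Hence
\[
|\mathfrak b|\le Cd\,\big(\n\phi_\infty^2+\n\phi_{H^1}^2+\n u_{H^1}^2\big).
\]
The expression in parentheses is integrable with respect to $d\mu_s\,ds$. Take $F(d)=\log(1+nd)$, so that $d\,F'(d)\le1$. Since $d=0$ almost everywhere for $\mu_{t_0}$, \eqref{liou} bounds $\int\log(1+nd)\,d\mu_t$ uniformly in $n$. Thus $d=0$ almost everywhere for $\mu_t$.
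\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{gp}}
Fix $T<T^*$. Let $q_1(t)$ project the first variable onto the orthogonal complement of $\phi(t)\chi_L$. We say that a bounded sequence of symmetric functions $\varphi_N$ is \emph{condensed in} $\phi(t)$ if $\n{q_1(t)\varphi_N}\to0$. For normalized $\varphi_N$, the trace distance from its $k$-particle marginal to $|\phi(t)\chi_L\rangle\langle\phi(t)\chi_L|^{\otimes k}$ is at most $C_k\n{q_1(t)\varphi_N}$. So we must prove that $\sup_{t\le T}\n{q_1(t)\psi_N(t)}\to0$.

Take $\ve$ from Theorem \ref{energy}. Since $\phi$ is bounded in $L^4$ on $[0,T]$, we can fix $\rho$ such that
\[
\sup_{t\le T}\sup_y\int\log_+\frac\rho{|x-y|}\,|\phi(t,x)|^2dx\le\frac\ve{16}.
\]
This fixes $\wt H$ and $A$. If $\varphi_N$ is condensed in $\phi(t)$ for some $t\le T$, then for every $\rho_1>0$,
\begin{equation}\label{lln}
\n{\one_{\cD^c}\varphi_N}\to0.
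\end{equation}
Indeed, for bounded $f$ the convergence of the first two marginals gives $\n{(N^{-1}\sum_jf(x_j)-\int f|\phi(t)|^2)\varphi_N}\to0$. The summands in $\Xi$ are uniformly Lipschitz in $y$, so finitely many $f$ suffice.

\emph{Step 1: an energy cutoff.} Following \cite{ESY2}, fix $\zeta\in C_c^\infty((-\frac14,\frac14);[0,1])$ equal to $1$ near $0$, and put
\[
\psi^\Lambda=\zeta\big(A/(\Lambda^2N)\big)\psi_N(0).
\]
By (iii) and \eqref{coer}, $\n{\psi^\Lambda-\psi_N(0)}\le C/\Lambda$. We claim that $\psi^\Lambda$ is condensed in $\phi_0$. By Fourier inversion and dominated convergence, it suffices to prove this for $e^{-isA/N}\psi_N(0)$ with $s\in\R$ fixed.

Define $\Psi$ by \eqref{Psi} from $\psi_N(0)$, with a large parameter $\Lambda'$. By \eqref{FE} and \eqref{lln}, $\limsup_N\n{\Psi(0)-\psi_N(0)}\le C/\Lambda'$. Theorem \ref{comp}, applied to $\Psi/\n\Psi$ along any subsequence, shows that
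\[
\n{q_1(0)\Psi(s/N)}-\n{q_1(0)\Psi(0)}\to0.
\]
Hence $\limsup_N\n{q_1(0)e^{-isA/N}\psi_N(0)}\le2C/\Lambda'$. Letting $\Lambda'\to\infty$ proves the claim.

\emph{Step 2: iteration.} Fix a large $\Lambda$, take $\tau$ and $\rho_1$ from Theorem \ref{energy}, and let $\wt\psi(t)=e^{-it\wt H}\psi^\Lambda$. This vector stays in the range of $E_{\Lambda-1}$. Suppose that $\wt\psi(t_0)$ is condensed in $\phi(t_0)$ for some $t_0<T$, and let $I=[t_0,\min(t_0+\tau,T)]$. Then
\[
\Psi(t)=e^{-i(t-t_0)\wt H}F_\Lambda\one_\cD\wt\psi(t_0)
\]
is admissible on $I$, and $\sup_I\n{\Psi-\wt\psi}\to0$ by \eqref{FE} and \eqref{lln}. Duhamel's formula, and Theorems \ref{comp}, \ref{conv} and \ref{uniq} applied to $\Psi/\n\Psi$, now give
\[
\sup_{t\in I}\n{\wt\psi(t)-e^{-i(t-t_0)H}\wt\psi(t_0)}\to0,\qquad\sup_{t\in I}\n{q_1(t)\wt\psi(t)}\to0.
\]
The step $\tau$ does not depend on $t_0$, so finitely many steps cover $[0,T]$. Thus $\sup_{t\le T}\n{q_1(t)e^{-itH}\psi^\Lambda}\to0$, and
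\[
\limsup_N\ \sup_{t\le T}\n{q_1(t)\psi_N(t)}\le C/\Lambda.
\]
Letting $\Lambda\to\infty$ completes the proof. \qed

\appendix
\section{Heat kernel bounds and operator facts}

\begin{lemma}\label{heat}
Let $\boldsymbol\chi=\prod_j\chi_L(z_j)$. Then $\cP_t=\boldsymbol\chi^{-1}e^{-tK}\boldsymbol\chi$ is the Markov semigroup of $N$ independent diffusions on $\Omega_L$, with generator $\mathcal L=\boldsymbol\chi^{-2}\nabla\cdot\boldsymbol\chi^2\nabla$. The one-particle transition density $q_t$ with respect to Lebesgue measure, and the kernel of $e^{-th}$, satisfy
\begin{equation}\label{gauss}
q_t(r,r')+e^{-th}(r,r')\le C(1+t^{-1})(L^{-1}+t^{-1/2})\,e^{-|r-r'|^2/10t}.
\end{equation}
If $F$ is bounded and $\inf F>0$, then
\begin{equation}\label{ham}
|\nabla\log\cP_tF|^2\le t^{-1}\log(\sup F/\inf F).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathbb S_L$ be the three-dimensional sphere of radius $L$, with latitude $z/L$. On functions of the latitude, its Laplacian is $\chi_L^{-2}\partial_z\chi_L^2\partial_z$. Its eigenfunctions of this type are the Dirichlet eigenfunctions of the interval divided by $\chi_L$. So $\cP_t$ is the restriction of the heat semigroup of $(\T^2\times\mathbb S_L)^N$, a closed manifold of nonnegative Ricci curvature.

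On such a manifold, Hamilton's estimate \cite{Ham} states that $t|\nabla\log u|^2\le\log(\sup u/u)$ for positive solutions of the heat equation. This gives \eqref{ham}.

The Li--Yau bound \cite{LY} shows that the heat kernel of $\T^2\times\mathbb S_L$ is at most
\[
C(1+t^{-1})(L^{-3}+t^{-3/2})e^{-\operatorname{dist}^2/5t}.
\]
To obtain $q_t$, integrate over the two-sphere at latitude $z'/L$. On that sphere $\operatorname{dist}\ge|r-r'|$, and the integral of $e^{-\operatorname{dist}^2/10t}$ is at most $C\min(t,L^2)$. This proves the bound for $q_t$. Finally, $e^{-th}(r,r')^2=q_t(r,r')q_t(r',r)$.
\end{proof}

\begin{lemma}\label{green}
Let $\mu\ge1$, $G_\mu=(h+\mu^2)^{-1}$ and $\fg(u)=(1+\log_+(1/u))e^{-u/4}$. With $d=|r-r'|$,
\[
0\le G_\mu(r,r')\le C\Big(\frac{e^{-\mu d/4}}d+\frac{\fg(\mu d)}L\Big).
\]
For every bounded function $\cU\ge0$ on $\Omega_L$,
\begin{equation}\label{schur}
\cU\le\n{G_\mu\,\cU}_\infty\,(h+\mu^2).
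\end{equation}
\end{lemma}

\begin{proof}
Integrate \eqref{gauss} against $e^{-\mu^2t}dt$, using $d^2/20t+\mu^2t/2\ge\mu d/4$ and $d\le C$. For \eqref{schur}, apply the Schur test to $\cU^{1/2}G_\mu\,\cU^{1/2}$ with the test function $\cU^{1/2}$.
\end{proof}

\begin{lemma}\label{fk}
Let $\cV$ be a bounded real function on $\Omega_L^N$ and $0<\theta<1$, and suppose that $(1-\theta)K+\cV\ge0$. Let $E=\one(K+\cV\le\mathcal E)$. For every measurable set $\mathcal B$ and every $t>0$,
\begin{equation}\label{hold}
\n{\one_{\mathcal B}E}\le e^{t\mathcal E}\n{\one_{\mathcal B}e^{-tK}}^\theta.
\end{equation}
If $f$ is a bounded real function on $\Omega_L$ with $e^f\le1+tS^2$, then for every $u$,
\begin{equation}\label{cheb}
\Big\|\one\Big(\sum_jf(r_j)\ge u\Big)E\Big\|\le\exp\Big(-\frac{\theta u}2+\frac{t(\mathcal E+N)}2\Big).
\end{equation}
\end{lemma}

\begin{proof}
H\"older's inequality in the Feynman--Kac formula (see \cite{Sim}) gives the pointwise bound
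\[
|e^{-t(K+\cV)}\varphi|\le\big(e^{-tK}|\varphi|\big)^\theta\big(e^{-t(K+\cV/(1-\theta))}|\varphi|\big)^{1-\theta}.
\]
The last semigroup is a contraction. So H\"older's inequality in $X$ gives $\n{\one_{\mathcal B}e^{-t(K+\cV)}}\le\n{\one_{\mathcal B}e^{-tK}}^\theta$, and \eqref{hold} follows. Next,
\[
\n{e^{f/2}e^{-th/2}}^2\le\n{(1+t+th)e^{-th}}\le e^t.
\]
Taking the $N$-fold tensor product gives $\n{\one(\sum_jf(r_j)\ge u)e^{-tK/2}}\le e^{(tN-u)/2}$. Now apply \eqref{hold} at time $t/2$.
\end{proof}

\end{document}
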